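# Concatenated maximum likelihood is consistent on large trees when incomplete lineage sorting is low

Claude

*Autonomous unpublished manuscript*

## Abstract

Species trees are often estimated by concatenating the alignments of many loci and maximizing the likelihood of a single tree. Under the multispecies coalescent this likelihood is misspecified, and Roch and Steel showed that it can select the wrong tree when branches are short in coalescent units. We prove a converse that is uniform in the number $n$ of taxa. Consider the $r$-state symmetric substitution model with branch lengths between $f$ and $f^{1/2+\gamma}$ substitutions per site, where $f$ is small. Suppose every branch is at least $L$ coalescent units long, measured in the largest population. Then concatenated maximum likelihood, with unconstrained branch lengths, returns the species tree from $O(f^{-1}\log n)$ loci of any length. The constant $L$ and the bound on $f$ depend only on $r$ and $\gamma$, so the result covers trees on which almost every gene tree is discordant. The proof cancels the regions where a competing tree is locally correct, so that the cost of misspecification is proportional to the number of errors in that tree rather than to $n$.

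## 1 Introduction

When a statistical model is wrong, its maximum likelihood estimator converges to the member of the model closest to the truth in Kullback–Leibler divergence [19]. Whether this limit retains the feature one wanted to estimate must be decided case by case. We study a widely used instance from evolutionary biology.

Different loci in a genome can have different genealogies, because lineages may fail to coalesce in the first ancestral population they share. This is called *incomplete lineage sorting* (ILS), and its standard model is the multispecies coalescent [8, 13]. *Concatenation* ignores ILS: it joins the alignments of all loci and fits one tree by maximum likelihood. Kubatko and Degnan [9] found by simulation that this can produce the wrong tree, and Roch and Steel [17] proved it. Nevertheless, concatenation remains in common use, and in simulations it is often as accurate as coalescent-based methods, especially when ILS is low [12]. See [2, 18] for accounts of the debate.

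This leaves the converse question. *Is there a number of coalescent units, independent of the number of taxa, above which concatenation is consistent?* For a fixed tree one can let the population sizes tend to zero and argue by continuity, but the resulting threshold depends on the tree. If the branches have a fixed length in coalescent units, each has a fixed chance of discordance, and a typical gene tree on $n$ taxa differs from the species tree in order $n$ places. The total misspecification then grows with $n$, while the likelihood penalty for one wrong edge does not.

We answer the question affirmatively when mutations are rare, which is also the regime of the counterexample in [17].

### 1.1 The multispecies coalescent

A *species tree* is a rooted binary tree whose leaves form a set $X$ of $n\ge4$ taxa. Each branch $e$ is a population, with a length $\ell_e>0$ in expected substitutions per site and a size parameter $\theta_e>0$. There is a further population of infinite length above the root. No molecular clock is assumed. We write $T$ for the unrooted topology. Suppressing the root merges two branches into one edge of $T$, whose length is their sum.

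A *gene tree* is generated by starting one lineage at each taxon and following the lineages towards the root. Within population $e$, each pair coalesces at rate $1/\theta_e$ per unit length. Thus $e$ is $\ell_e/\theta_e$ *coalescent units* long.

A *site* evolves on a gene tree under the $r$-state symmetric model, with states in $\mathbb Z_r$. The root state is uniform. Mutations form a Poisson process of rate one, and each adds an independent uniform nonzero element of $\mathbb Z_r$. The cases $r=2$ and $r=4$ are the Cavender–Farris–Neyman and Jukes–Cantor models.

The data consist of $m$ independent loci. Each has its own gene tree and $s$ sites that are independent given that tree. We write $N=ms$ and denote the observed patterns by $\sigma^1_X,\dots,\sigma^N_X$.

### 1.2 The concatenated likelihood

A *candidate* $(T',p)$ is an unrooted binary tree $T'$ on $X$ with parameters $p_e\in[0,1-1/r]$. It defines a law $Q_{T',p}$ on states at the vertices of $T'$. One vertex is uniform, and the increments along the edges are independent. The increment on $e$ is $0$ with probability $1-p_e$ and is otherwise uniform among the nonzero elements. Concatenation maximizes
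$$\mathcal L(T',p)=\sum_{i=1}^N\log Q_{T',p}(\sigma^i_X)$$
over all candidates.

### 1.3 Earlier results

DeGiorgio and Degnan [6] proved consistency of concatenated likelihood for three taxa under a clock. We know of no positive result under ILS for larger trees, beyond the continuity argument above. The counterexample of Roch and Steel [17] has six taxa and very short branches. Roch, Nute and Warnow [15] showed that the variant with separate branch lengths for each locus can fail when loci have bounded length.

More is known for other criteria. Suitable distance methods are consistent on concatenated data [5, 10]. Concatenated parsimony under the infinite-sites model is consistent for rooted trees on four taxa and unrooted trees on five, but not for larger trees in general [10, 11, 14]. Without ILS, Roch and Sly [16] proved that maximum likelihood needs only $O(\log n)$ sites below the Kesten–Stigum threshold, when the true and fitted branch lengths lie on a known grid.

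### 1.4 Contribution

1. (*Consistency*; Theorem 1, Corollary 2.) At low mutation rates, a constant number of coalescent units per branch makes concatenation consistent on trees of every size and shape.
2. (*Sample complexity*; Theorem 1.) If the shortest branch has length $f$, then $O(f^{-1}\log n)$ loci suffice, whatever their length. For single-site loci this order is optimal.

### 1.5 Organization

Section 2 states the results and outlines the argument. Section 3 couples the coalescent with a single-tree model and separates the correct part of a candidate from the rest. Section 4 proves the main theorem assuming three technical lemmas, which are proved in Section 5.

## 2 Statement of main results

### 2.1 Assumptions

Fix $r\ge2$ and $\gamma\in(0,1/4]$. For $f,L>0$ we consider two conditions.

**(A1) Rare mutations.** Every branch satisfies $f\le\ell_e\le f^{1/2+\gamma}$.

**(A2) Low ILS.** Every population, including the one above the root, satisfies $\theta_e\le f/L$.

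If all populations have the same size and $f$ is the shortest branch length, (A2) says exactly that every branch is at least $L$ coalescent units long.

### 2.2 Consistency of concatenation

**Theorem 1.** *There are constants $L,f_0,C_0,c>0$, depending only on $r$ and $\gamma$, with the following property. Let the species tree satisfy (A1) and (A2) for some $f\le f_0$. Let $\varepsilon\in(0,1)$, $s\ge1$ and*
$$m\ge C_0f^{-1}\log(n/\varepsilon).$$
*Then, with probability at least $1-\varepsilon$, every candidate $(T',p)$ with $T'\ne T$ satisfies*
$$\mathcal L(T',p)\le\max_{\tilde p}\mathcal L(T,\tilde p)-cNf\log(1/f).$$
*In particular, $T$ is the unique maximum likelihood topology.*

Taking $\gamma=1/4$ gives the following converse to [17].

**Corollary 2.** *There is a constant $L=L(r)$, and for each $R\ge1$ a constant $f_R>0$, with the following property. Consider a species tree on any number of taxa with equal population sizes. Suppose its branches are at least $L$ coalescent units long, their lengths differ by a factor of at most $R$, and the shortest has length at most $f_R$. Then concatenation returns $T$ with probability tending to one as $m\to\infty$, for any locus length $s=s(m)$.*

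**Remarks.**

(a) Condition (A2) cannot be dropped. The branches in the example of [17] may be chosen of comparable length, and then (A1) holds.

(b) For $s=1$, no method can do with fewer than order $f^{-1}\log n$ loci, even in the limit $\theta_e\to0$. Give all branches length $f$, choose order $n$ pairwise non-adjacent internal edges, and resolve each at random in one of its three ways. If $m\le\frac12f^{-1}\log n$, then with high probability one of these edges carries no mutation, and the data say nothing about its resolution.

(c) We have not optimized the constants, and the proof gives a very large $L$. We also do not treat trees whose longest branch reaches the square root of the shortest, the range in which parsimony can fail even without ILS [7].

### 2.3 Conventions

The letters $c,C$ denote positive constants that depend only on $r$ and $\gamma$ and may change from line to line. They do not depend on $L$ or $f$. We choose $L$ large, then $f_0$ small in terms of $r,\gamma,L$, and finally $C_0$ large. Set
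$$\lambda=\log(1/f),\qquad b=\gamma/4\le1/16,\qquad g=2f^{1/2+\gamma},\qquad u=gf^{-b}=2f^{1/2+3b}.$$
We may assume $f^b\le1/L$. Each edge $t$ of $T$ has length $\ell_t\in[f,g]$. Distances between vertices are graph distances. The *median* of three vertices of a tree is the vertex common to the three paths joining them.

### 2.4 Outline of the argument

Given a candidate with $T'\ne T$, we construct parameters on $T$ with higher likelihood. On large regions where the candidate has the right shape and roughly the right parameters, we copy its parameters. The remaining $k\ge1$ edges form the *kernel*.

We then reveal the ancestral states on the border of the kernel. Both likelihoods factorize, and the copied regions cancel exactly. The candidate already predicts the border states well, so revealing them costs only $O(kf\lambda/L)$ per site.

Inside the kernel, either many fitted edges are far too long, or there are order $k$ disjoint local patterns that occur much more often than the candidate predicts. In both cases the candidate loses at least order $kf\lambda$ per site, while ILS accounts for only $O(kf\lambda/L)$.

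Several ingredients have precedents. The union bound over trees at a given combinatorial distance, driven by many local tests, follows Roch and Sly [16]. The count at the end of Section 5.3 is a version of the subtree and chain reduction of Allen and Steel [1]. Clancy, Lyu, Roch and Sly [4] showed that ancestral reconstruction on short edges tolerates wrong parameters. Clancy, Lyu and Roch [3] obtain tree-independent likelihood estimates by giving each block of the tree a worst-case input. Lemma 5 treats the boundary of a region in the same way, using a Peierls estimate [20] in place of their two-state recursion. All the statements we need are proved below.

## 3 Preliminary lemmas

### 3.1 Ancestral states

At each internal vertex $v$ of $T$, start an additional lineage that enters the population above $v$. Adding lineages to a coalescent does not change the law of the genealogy of the original ones. Each site now has a state $\sigma_v$ at every vertex of $T$, and $\sigma_X$ has the same law as before.

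Orient the edges of $T$, and let $\eta_t$ be the increment of $\sigma$ along $t$. We call $t$ *flipped* if $\eta_t\ne0$. Let $\chi_t\in\mathbb Z_r^{V(T)}$ be the indicator of one side of $t$.

Let $q_t$ be the law of the sum of the mutations on a segment of length $\ell_t$. This is the increment law of Section 1.2 with a parameter $\pi_t\in[\ell_t/2,\ell_t]$. In particular, $q_t(j)\ge f^2$ for all $j\in\mathbb Z_r$.

**Lemma 3.** *The following hold.*

(i) *$\mathbb P(\eta_t\ne0)\le2\ell_t$.*

(ii) *One can construct independent variables $\xi_t^i\sim q_t$, for $t\in E(T)$ and $i\le N$, with $\mathbb P(\xi^i_t\ne\eta^i_t)\le10f/L$. For every $K\subseteq E(T)$, the array $(\xi^i_t)_{t\in K,\,i\le N}$ is independent of $(\eta^i_t)_{t\notin K,\,i\le N}$. Different loci remain independent.*

(iii) *If $Z\subseteq V(T)$ and $|Z|\le8$, then $\mathbb P(\sigma-\chi_t\text{ is constant on }Z)\ge\ell_t/(4r^8)$.*

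(iv) *Fix $\rho\in(0,1)$. If $L$ and $1/f$ are large enough in terms of $\rho$, every set $A$ of at least two edges satisfies*
$$\mathbb P(\text{all edges of }A\text{ are flipped})\le C_\rho\,(f/L+g^2)\,\rho^{|A|}.$$

*Proof.* The *top* of $t$ is its upper endpoint, or the root if $t$ is the merged edge. The lineages started at the two ends of $t$ both enter the population above its top. They coalesce after a further length $\tau_t$, which is dominated by an exponential variable of mean $f/L$. The gene-tree path $\Gamma_t$ between them has length $\ell_t+2\tau_t$, and $\eta_t$ is the signed sum of the mutations on $\Gamma_t$. This gives (i).

Call a point of the gene tree *solitary* if no other lineage is present in its population at that time. A solitary point in $t$ separates the sampled lineages exactly as $t$ separates the vertices of $T$. It therefore lies on $\Gamma_t$ and on no other $\Gamma_{t'}$.

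Write $\ell_t-\upsilon_t$ for the total length of the solitary points in $t$. However many lineages enter a population, the time until one remains is dominated by $(f/L)\sum_{j\ge2}E_j/\binom j2$, where the $E_j$ are independent standard exponentials. Since $t$ consists of at most two populations, $\mathbb E\upsilon_t\le4f/L$. The non-solitary part of $\Gamma_t$ has length $\Lambda_t=\upsilon_t+2\tau_t$, and
$$\mathbb E\Lambda_t\le6f/L,\qquad\mathbb E\Lambda_t^2\le C(f/L)^2.$$

(ii) At each site, let $\xi_t$ be the signed sum of the solitary mutations in $t$, plus the sum of fresh mutations on an auxiliary segment of length $\upsilon_t$. Given the gene trees, the $\xi_t^i$ are independent with laws $q_t$. Those with $t\in K$ use none of the mutations that determine the $\eta_{t'}^i$ with $t'\notin K$. Their conditional law does not depend on the gene trees, so the stated independence follows. Finally, $\mathbb P(\xi_t\ne\eta_t)\le\mathbb E(\Lambda_t+\upsilon_t)\le10f/L$.

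(iii) Condition on the gene tree. Up to a constant vector, the solitary mutations in $t$ contribute a multiple of $\chi_t$ to $\sigma$. The multiple is $1$ with probability at least $(\ell_t-\upsilon_t)/(2r)$, which has mean at least $\ell_t/(4r)$.

The other mutations contribute an independent symmetric compound Poisson variable in the group $\mathbb Z_r^Z$ modulo constants. Its Fourier transform is positive, so zero is a most likely value. That value therefore has probability at least $r^{-7}$.

(iv) Choose pairwise non-adjacent edges $A'\subseteq A$ with $j=|A'|\ge|A|/3$. Let $B$ count the $t\in A'$ with $\tau_t>f$. The populations above the tops of these edges are distinct. Exposing populations from the leaves upwards shows that any given $a$ of the events $\{\tau_t>f\}$ occur together with probability at most $e^{-La}$.

If $\tau_t\le f$, then $\Gamma_t$ has length at most $3g$ and stays within $t$ and the population above its top. So $j-B$ of the paths $\Gamma_t$, $t\in A'$, are disjoint and have length at most $3g$.

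Fix distinct $t_1,t_2\in A$. If both are flipped, then either $\Gamma_{t_1}\cup\Gamma_{t_2}$ carries a non-solitary mutation, or each of $t_1,t_2$ carries a solitary mutation. These one or two mutations lie on at most two of the disjoint paths. If all of $A$ is flipped, each of the other disjoint paths also carries a mutation.

Put $\rho_1=\rho^3/2$ and assume $3g\le\rho_1$. Integrate over the positions of the one or two distinguished mutations, using the Mecke formula for Poisson processes. Given the gene tree, the probability that all of $A$ is flipped is then at most
$$(\Lambda_{t_1}+\Lambda_{t_2}+g^2)\,\rho_1^{\,j-B-2}.$$
If $e^{-L}\le\rho_1^2$, then $\mathbb E\rho_1^{-2B}\le(1+e^{-L}\rho_1^{-2})^j\le2^j$. The claim follows from Cauchy–Schwarz, since $(\sqrt2\rho_1)^j\le\rho^{|A|}$. ∎

### 3.2 Patches and the kernel

Fix a candidate $(T',p)$. A subtree means a connected subgraph with at least one edge. The *exits* of a subtree $U$ are its vertices that have smaller degree in $U$ than in the whole tree.

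**Definition.** A *patch* is a subtree $U\subseteq T'$ with at most two exits, together with an injective adjacency-preserving map $\psi_U:V(U)\to V(T)$ that fixes every taxon in $U$ and satisfies
$$f^b\ell_{\psi_U(e)}\le p_e\le u\qquad\text{for all }e\in E(U).\tag{1}$$
The *depth* of a vertex of $U$ is its distance to the nearest exit, or $\infty$ if there is none. An edge of $T'$ is *safe* if it lies in a patch in which both its endpoints have depth at least $25$.

**Lemma 4.** *Let $v_1,v_2$ have depth at least $4$ in patches $U_1,U_2$, respectively. Then $\psi_{U_1}(v_1)=\psi_{U_2}(v_2)$ if and only if $v_1=v_2$.*

*Proof.* Taxa are fixed, and internal vertices other than exits map to internal vertices. So we may assume that $v_1$ and $v_2$ are internal.

Suppose $v_1=v_2=v$. The two patches have at most four exits in total, none within distance $3$ of $v$. Walk away from $v$ along any of its three edges, always choosing the branch with fewer exits. After four steps no exit lies ahead. The walk thus reaches a taxon without meeting an exit, and so stays in both patches. The three directions give three taxa, and both maps send $v$ to their median in $T$.

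For the converse, apply the same argument in $T$ to the subtrees $\psi_{U_1}(U_1)$ and $\psi_{U_2}(U_2)$, avoiding the images of the exits. It gives three taxa whose median in $T'$ is both $v_1$ and $v_2$. ∎

Call a vertex of $T'$ *known* if it is a taxon or an endpoint of a safe edge. By Lemma 4, the patches define a single injective map $\psi$ from the known vertices to $V(T)$. We identify known vertices and safe edges with their images in $T$.

The edges that are not safe form the *kernel*, denoted by $K'$ in $T'$ and by $K$ in $T$. Both sets have the same size $k$. If $k=0$, then $\psi$ is an isomorphism fixing $X$. Hence $T'\ne T$ implies $k\ge1$.

Let $W$ be the set of vertices incident to both a safe edge and a kernel edge. It is the same set in both trees, and $|W|\le2k$. Splitting either tree at $W$ gives pieces that consist entirely of safe edges or entirely of kernel edges. We call the latter *kernel trees*. Their leaves lie in $X\cup W$, and their other vertices are unknown and have degree three.

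## 4 Proof of Theorem 1

### 4.1 Revealing the border of the kernel

We first define a bound on the cost of revealing one ancestral state. It does not depend on the candidate.

Let $D$ be a connected set of $j$ internal vertices of $T$. There are $2j+1$ edges with an endpoint in $D$, and $j+2$ of them leave $D$. Let $\Phi$ be the set of flipped edges with an endpoint in $D$, and put $\varphi=|\Phi|$. Define
$$S(D)=r^j\,f^{-4\cdot\mathbf 1\{j\ge20\}}\,(2u)^{(j+2-\varphi)_+}\prod_{t\in\Phi}\frac{rf^{-b}}{\ell_t},\qquad S_z=\sum_{D\ni z}S(D).\tag{2}$$
These are functions of the configuration $\sigma$. The next two lemmas are proved in Section 5.

**Lemma 5** (Cost of revealing). *For every candidate and every $\sigma\in\mathbb Z_r^{V(T)}$,*
$$Q_{T',p}(\sigma_X)\le Q_{T',p}(\sigma_{X\cup W})\prod_{w\in W}(1+S_w).$$

**Lemma 6** (Moment bound). *Every internal vertex $z$ of $T$ satisfies $\mathbb E(1+S_z)^{1/\lambda}\le1+Cf/L$.*

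Define parameters $\tilde p$ on $T$ by copying $p$ on the safe edges and setting $\tilde p_t=\pi_t$ on $K$.

Let $F(\sigma)$ be the probability under $Q_{T,\tilde p}$ that, within each kernel tree of $T$, the differences between the leaf states are those of $\sigma$. Define $F'(\sigma)$ in the same way for $(T',p)$.

Increments on different pieces are independent, and the safe pieces are identical in the two models. Hence, for a common factor $H>0$,
$$Q_{T,\tilde p}(\sigma_{X\cup W})=H(\sigma)F(\sigma),\qquad Q_{T',p}(\sigma_{X\cup W})=H(\sigma)F'(\sigma).$$
Since $Q_{T,\tilde p}(\sigma_X)\ge Q_{T,\tilde p}(\sigma_{X\cup W})$, Lemma 5 gives
$$\mathcal L(T,\tilde p)-\mathcal L(T',p)\ge\sum_{i=1}^N\log\frac{F(\sigma^i)}{F'(\sigma^i)}-\sum_{w\in W}\sum_{i=1}^N\log(1+S^i_w).\tag{3}$$
If some $F'(\sigma^i)$ vanishes, both sides are $+\infty$.

### 4.2 Typical data

Put $c_0=1/(16r^8)$. Let $\mathcal G$ be the event that the following hold for all internal vertices $z$, all edges $t$, and all $Z\subseteq V(T)$ with $|Z|\le8$.

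- **(G1)** $\sum_i\log(1+S_z^i)\le CNf\lambda/L$.
- **(G2)** $\xi^i_t\ne\eta^i_t$ for at most $40Nf/L$ sites.
- **(G3)** $\eta^i_t\ne0$ for at most $8N\ell_t$ sites.
- **(G4)** $\sigma^i-\chi_t$ is constant on $Z$ for at least $c_0N\ell_t$ sites.

**Lemma 7.** *If $C_0$ is large enough, then $\mathbb P(\mathcal G)\ge1-\varepsilon/2$.*

*Proof.* Let $Y^i$ be a statistic of site $i$, and let $\bar Y$ be its average over one locus. If $\mathbb Ee^{Y}\le1+\mu$, then $\mathbb Ee^{\bar Y}\le e^\mu$ by convexity. Independence of the loci gives
$$\mathbb P\Big(\sum_iY^i\ge2\mu N\Big)\le e^{-\mu m}.$$
Apply this to $\lambda^{-1}\log(1+S_z)$ and to the indicators in (G2) and (G3), using Lemma 6 and Lemma 3(i),(ii).

If $Y$ is an indicator with mean at least $\mu$, then $\mathbb Ee^{-\bar Y}\le e^{-\mu/2}$, so $\mathbb P(\sum_iY^i\le\mu N/4)\le e^{-\mu m/4}$. Apply this to (G4), using Lemma 3(iii). A union bound gives $\mathbb P(\mathcal G^c)\le Cn^9e^{-cmf/L}$. ∎

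On $\mathcal G$, the last term of (3) is at most $CkNf\lambda/L$ for every candidate. It remains to bound the first term from below. Call an edge of $T'$ *long* if $p_e>u$, and let $h$ be the number of long edges. By (1), all of them are kernel edges.

### 4.3 Candidates with many long edges

**Lemma 8.** *On $\mathcal G$, every candidate with $h\ge f^{b/2}k$ satisfies $\sum_i\log(F(\sigma^i)/F'(\sigma^i))\ge kNf\lambda$.*

*Proof.* Consider a kernel tree of $T'$ with $h_0\ge1$ long edges. Deleting them leaves $h_0+1$ parts, of which at least $(h_0+3)/2$ are incident to at most two long edges. Each such part contains a leaf of the kernel tree, because a connected set of vertices of degree three has at least three outgoing edges. Choose one leaf in each such part.

Any even set of vertices in a tree can be paired by edge-disjoint paths: take a pairing of minimum total length. We obtain at least $h_0/4$ edge-disjoint paths between leaves, each containing a long edge.

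The sums of the increments along these paths are independent, and each takes any prescribed value with probability at most $1-u$. Thus $F'\le e^{-uh/4}$.

On the other hand, $F(\sigma)\ge\prod_{t\in K}q_t(\eta_t)$. By (G3), $\sum_i\log F(\sigma^i)\ge-CkNg\lambda$. The sum in the lemma is therefore at least $kNg(f^{-b/2}/4-C\lambda)\ge kNf\lambda$. ∎

### 4.4 Candidates with few long edges

Fix an order on $V(T)$. For an unknown vertex $v$ of $T'$ and an edge $e$ at $v$, let $a(v,e)$ be the nearest known vertex reached from $v$ through $e$, with ties broken by this order.

A kernel edge $e=\{v,v'\}$ of $T'$ has four *witnesses*. If $v$ is known, set $a_1=a_2=v$. Otherwise let $a_1,a_2$ be the vertices $a(v,e_1),a(v,e_2)$, where $e_1,e_2$ are the other edges at $v$. Define $a_3,a_4$ in the same way at $v'$.

The *span* of $e$ is the smallest subtree of $T'$ containing its witnesses. It lies in one kernel tree. The *reading* of a configuration at $e$ is its restriction to the witnesses, modulo constants. We call $e$ *regular* if its span has no long edge and each witness is within distance $80$ of the corresponding endpoint of $e$. The span of a regular edge has at most $321$ edges.

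**Definition.** There are two kinds of *test*.

- **Type A:** a pair $(e,t)$, where $e$ is regular and $t$ is a safe edge that separates two witnesses of $e$ in $T$. A site *triggers* this test if $\eta_t\ne0$ and its reading at $e$ is nonconstant.
- **Type B:** a triple $(e,e',t)$, where $e,e'$ are regular, possibly equal, and $t\in E(T)$. We require that, under $Q_{T',p}$, the readings at $e$ and $e'$ both equal those of $\chi_t$ with probability at most $f^{b/2}\ell_t$. A site *triggers* this test if its readings at $e$ and $e'$ equal those of $\chi_t$.

The *support* of a test is the span of $e$, or the union of the spans of $e$ and $e'$.

By (G4), on $\mathcal G$ every test is triggered by at least $c_0N\ell_t$ sites. For type B, take $Z$ to be the witnesses of $e$ and $e'$. For type A, take the witnesses of $e$ and the endpoints of $t$.

The third technical lemma is combinatorial.

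**Lemma 9** (Many disjoint tests). *Every candidate with $h<f^{b/2}k$ has at least $ck$ tests with pairwise edge-disjoint supports.*

**Lemma 10.** *There are a constant $c_1>0$ and an event $\mathcal G'\subseteq\mathcal G$ of probability at least $1-\varepsilon$ on which every candidate with $h<f^{b/2}k$ satisfies*
$$\sum_i\log\frac{F(\sigma^i)}{F'(\sigma^i)}\ge c_1kNf\lambda-rkNf^2.$$

*Proof.* Round each kernel parameter of the candidate up to a multiple of $f^2$, capping it at $1-1/r$. Let $\hat F$ be the resulting version of $F'$. Comparing the increment laws edge by edge gives
$$F'\le e^{rkf^2}\hat F.\tag{4}$$

The *record* of the candidate consists of the set $K$, the kernel trees of $T'$ with leaves labelled by vertices of $T$, the rounded parameters, and a family of tests supplied by Lemma 9. It determines $F$ and $\hat F$. There are at most $(n/f)^{Ck}$ records with kernel size $k$.

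Fix a record and put $\beta=c_1kNf\lambda$, with $c_1$ to be chosen. Write the array of increments as $\eta=(y,\eta_K)$, where $y$ is its restriction to the safe edges. Let $\mathcal B$ be the set of arrays for which

- each test of the record is triggered by at least $c_0N\ell_t$ sites;
- (G3) holds for the safe edges;
- $\prod_i\hat F(\sigma^i)\ge e^{-\beta}\prod_iF(\sigma^i)$.

These conditions depend only on the states at the known vertices, modulo constants. We bound $\mathbb P(\eta\in\mathcal B,\ \mathcal G)$ in three steps.

*Step 1: removing ILS from the kernel.* Put $\alpha=40f/L$. On $\mathcal G$, the array $\zeta=\eta_K-\xi_K$ has at most $\alpha kN$ nonzero entries. There are at most $(er/\alpha)^{\alpha kN}\le f^{-2\alpha kN}$ such arrays.

By Lemma 3(ii), $\xi_K$ has a product law and is independent of $y$. Since $q_t\ge f^2$, shifting $\xi_K$ by a fixed such $\zeta$ increases any probability by a factor of at most $f^{-2\alpha kN}$. A union bound over $\zeta$ gives
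$$\mathbb P(\eta\in\mathcal B,\ \mathcal G)\le e^{160kNf\lambda/L}\,\mathbb P\big((y,\xi_K)\in\mathcal B\big).\tag{5}$$

*Step 2: changing the tree.* Condition on $y$. At site $i$, consider the configurations on the known vertices, modulo constants, whose safe increments are $y^i$. Since $T$ is a tree, these correspond bijectively to the choices of leaf differences in its kernel trees. The same holds for $T'$. So $F$ and $\hat F$ are both probability distributions on this set of configurations.

The array $\xi_K$ generates independent configurations with law $F$. Let $\hat{\mathbb P}_y$ be the law under which they are instead independent with law $\hat F$. The last condition defining $\mathcal B$ gives
$$\mathbb P\big((y,\xi_K)\in\mathcal B\mid y\big)\le e^\beta\,\hat{\mathbb P}_y(\mathcal B).\tag{6}$$

*Step 3: using the tests.* We may assume that $y$ satisfies (G3). Under $\hat{\mathbb P}_y$, the reading at $e$ is determined by independent increments on the span of $e$. The tests have disjoint supports, so they are independent.

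For each test, the number of triggering sites is a sum of independent indicators with total mean at most $16f^{b/2}N\ell_t$. For type B, this follows from the definition, since rounding changes the probability by at most $Cf^2$. For type A, at most $8N\ell_t$ sites have $\eta_t\ne0$, and each has a nonconstant reading with probability at most $321(u+f^2)\le f^{b/2}$.

A sum of independent indicators with mean at most $\mu$ reaches $x\ge\mu$ with probability at most $(e\mu/x)^x$. Each test is therefore triggered $c_0N\ell_t$ times with probability at most
$$(16ef^{b/2}/c_0)^{c_0N\ell_t}\le e^{-c_0bNf\lambda/4}.$$
There are at least $ck$ tests. Hence $\hat{\mathbb P}_y(\mathcal B)\le e^{-3c_1kNf\lambda}$ for some $c_1>0$ depending only on $r$ and $\gamma$. This fixes $c_1$.

Take $L\ge160/c_1$. Then (5) and (6) give $\mathbb P(\eta\in\mathcal B,\ \mathcal G)\le e^{-c_1kNf\lambda}$. Since $Nf\ge C_0\log(n/\varepsilon)$, the sum over all records is at most
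$$\sum_{k\ge1}(n/f)^{Ck}e^{-c_1kNf\lambda}\le\varepsilon/2$$
for $C_0$ large.

Let $\mathcal G'$ be the part of $\mathcal G$ on which $\eta\notin\mathcal B$ for every record. The first two conditions defining $\mathcal B$ hold on $\mathcal G$, so the third fails on $\mathcal G'$. Together with (4), this proves the lemma. ∎

### 4.5 Conclusion

We may assume $c_1\le1$. On $\mathcal G'$, combine (3) and (G1) with Lemmas 8 and 10. Every candidate with $T'\ne T$ satisfies
$$\mathcal L(T,\tilde p)-\mathcal L(T',p)\ge kNf\lambda\Big(c_1-\frac{rf}{\lambda}-\frac CL\Big)\ge\frac{c_1}2Nf\lambda,$$
because $k\ge1$, $L$ is large and $f$ is small. This proves Theorem 1. ∎

## 5 Proofs of the technical lemmas

### 5.1 Proof of Lemma 5

Assume $Q_{T',p}(\sigma_X)>0$, and let $\omega$ be a configuration drawn from $Q_{T',p}$. We reveal the vertices of $W$ one at a time. It suffices to show, for $w\in W$ and $W_0\subseteq W\setminus\{w\}$, that
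$$Q_{T',p}\big(\omega_w=\sigma_w\ \big|\ \omega=\sigma\text{ on }X\cup W_0\big)\ge\frac1{1+S_w}.\tag{7}$$

Choose a patch $U$ in which $w$ has depth at least $25$, and transfer $\sigma$ to $U$ through $\psi_U$. Call a vertex of $T'$ *active* if it lies in $U$ and has depth at least $4$. By Lemma 4, the transferred configuration agrees with $\sigma$ at all known active vertices.

Condition further on the values of $\omega$ at all inactive vertices, and call the resulting law $\nu$. We prove (7) for $\nu$, whatever these values are.

The $\nu$-probability of $\omega$ is proportional to the product of
$$x_e=\frac{p_e}{(r-1)(1-p_e)}$$
over the edges $e$ that have an active endpoint and on which $\omega$ changes value. All edges with an active endpoint lie in $U$. By (1), with $t=\psi_U(e)$,
$$f^b\ell_t/r\le x_e\le2u<1.$$

Suppose $\omega_w\ne\sigma_w$. Let $D$ be the component of $w$ among the active vertices at which $\omega\ne\sigma$. It contains no vertex of $X\cup W_0$. Let $\omega^D$ be obtained by resetting $\omega$ to $\sigma$ on $D$. This respects the conditioning.

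The ratio $\nu(\omega)/\nu(\omega^D)$ is a product over the edges with an endpoint in $D$. Their factors are bounded as follows.

- An unflipped edge inside $D$ contributes at most $1$.
- An unflipped edge from $D$ to an active vertex outside $D$ contributes at most $2u$. Indeed, $\omega$ changes value along it and $\omega^D$ does not.
- Any other edge contributes at most $1/x_e\le rf^{-b}/\ell_t$.

The inactive vertices of $U$ form at most two connected sets, one around each exit. Since $T'$ is a tree, at most two edges join $D$ to an inactive vertex. Such an edge exists only if $D$ contains vertices of depth $4$ and of depth at least $25$, which forces $|D|\ge20$. The factor of each such edge is at most $rf^{-1-b}\le2u\cdot f^{-2}$.

Given $D$ and $\omega^D$, there are at most $r^{|D|}$ choices of $\omega$. Comparing with (2) and summing over $D$, we obtain
$$\nu(\omega_w\ne\sigma_w)\le\sum_DS(\psi_U(D))\,\nu(\omega_w=\sigma_w)\le S_w\,\nu(\omega_w=\sigma_w).$$
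This is (7). ∎

### 5.2 Proof of Lemma 6

In a graph of maximum degree three, at most $9^j$ connected sets of size $j$ contain a given vertex. Call $D$ *tame* if $\varphi\le\max(1,j/10)$, and *wild* otherwise. Split $S_z=S^{\rm tame}+S^{\rm wild}$ accordingly.

**Small tame sets.** If $j<20$, then $\varphi\le1$. When $\varphi=0$, we have $S(D)\le Cu^3\le Cf^{1+5b}$. When $\Phi=\{t\}$, we have
$$S(D)\le Cu^2f^{-b}/\ell_t\le Cf^{1+5b}/\ell_t,$$
and this case has probability at most $2\ell_t$ by Lemma 3(i). The total contribution of these sets is thus bounded by $C$ and has mean at most $Cf^{1+5b}$.

**Large tame sets.** We have $2u\le f^{1/2}$ and $rf^{-b}/\ell_t\le f^{-9/8}$. For $j\ge20$ and $\varphi\le j/10$, it follows that
$$S(D)\le r^jf^{-3+j/2-13\varphi/8}\le r^jf^{-3+27j/80}\le r^jf^{2+j/20}.$$
These sets contribute at most $f^2$ in total. Hence
$$S^{\rm tame}\le C,\qquad\mathbb ES^{\rm tame}\le Cf^{1+5b}.$$

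**Wild sets.** Let $J$ be the size of the largest wild set containing $z$, with $J=0$ if there is none. Since $\varphi\le2j+1$, every set satisfies $S(D)\le r^jf^{-8j}$. Therefore $1+S^{\rm wild}\le f^{-10J}$.

A wild set of size $j$ has at least $\max(2,j/10)$ flipped edges among its $2j+1$ edges. Apply Lemma 3(iv) with $\rho$ defined by $36\rho^{1/10}=e^{-11}$. For $j\ge1$,
$$\mathbb P(J=j)\le9^j\,2^{2j+1}\,C(f/L+g^2)\rho^{j/10}\le C(f/L+g^2)e^{-11j}.$$
So $\mathbb E(e^{10J}-1)\le C(f/L+g^2)$.

Finally, $(1+S_z)^{1/\lambda}\le(1+S^{\rm tame})e^{10J}$. Hence
$$\mathbb E(1+S_z)^{1/\lambda}\le1+C\big(f^{1+5b}+f/L+g^2\big)\le1+Cf/L.\qquad∎$$

### 5.3 Proof of Lemma 9

Take a maximal family of tests with edge-disjoint supports, and let $\kappa$ be its size. Call a kernel edge of $T'$ *available* if it is regular and its span shares no edge with these supports. By maximality, no test can be formed from available edges.

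Call a kernel edge *free* if it and all kernel edges adjacent to it are available. Let $d$ be the number of kernel edges that are not free. We bound $d$ from above and from below.

**Step 1: an upper bound on $d$.** Let $V_j$ be the set of vertices of $T'$ at distance at least $j$ from all known vertices. Then $|V_1|\le k$. For $j\ge1$, the set $V_j$ contains $V_{j+1}$ and all its neighbours. In a tree, a set of vertices of degree three together with its neighbours is at least twice as large as the set itself. Hence $|V_{40}|\le2^{-39}k$.

Suppose $a(v,e)$ is at distance more than $80$ from $v$. Then all $2^{39}$ vertices at distance $40$ from $v$ through $e$ lie in $V_{40}$. Each vertex is at distance $40$ from at most $3\cdot2^{39}$ vertices. So there are at most $3|V_{40}|$ such pairs $(v,e)$, and each supplies a witness to two edges. Thus at most $12\cdot2^{-40}k$ edges have a distant witness.

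Any other unavailable edge lies within distance $80$ of a long edge or of one of the $\kappa$ supports. Since each edge is adjacent to at most four others,
$$d\le60\cdot2^{-40}k+C(h+\kappa).\tag{8}$$

**Step 2: free edges correspond to disjoint paths in $T$.** Extend $\psi$ to each unknown vertex $v$ by sending it to the median in $T$ of the three vertices $a(v,e)$.

For a free edge $e=\{v,v'\}$, let $P_e$ be the set of edges of $T$ that separate $\{a_1,a_2\}$ from $\{a_3,a_4\}$. We claim:

(a) $P_e$ is a nonempty path from $\psi(v)$ to $\psi(v')$, contained in $K$;

(b) $P_e\cap P_{e'}=\emptyset$ for distinct free edges $e,e'$;

(c) $p_e\ge f^b\ell_t$ for every $t\in P_e$.

We use two facts. First, no safe edge separates two witnesses of an available edge in $T$, since that would be a test of type A. Second, under $Q_{T',p}$, the union of two regular spans carries two or more nonzero increments with probability at most
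$$(642u)^2\le f^{1+b}\le f^b\ell_t\qquad\text{for every }t.\tag{9}$$
Consequently, if producing the readings of $\chi_t$ at two regular edges requires two nonzero increments, those edges and $t$ form a test of type B.

*Proof of (a).* Write $[a,a']$ for the path in $T$ between $a$ and $a'$. We first show that $[a_1,a_2]$ and $[a_3,a_4]$ are vertex-disjoint.

Suppose they share an edge $t$. Then $\chi_t$ distinguishes $a_1$ from $a_2$ and $a_3$ from $a_4$. In $T'$ these pairs are joined by disjoint paths, so two nonzero increments are required. Thus $(e,e,t)$ is a test, a contradiction.

Suppose instead that they share a vertex $z$ but no edge. Degrees are at most three, so $z$ is an endpoint of one of the paths, say $z=a_1$. Since $a_1\notin\{a_3,a_4\}$, it is an inner vertex of $[a_3,a_4]$. By the first fact, both edges of that path at $z$ are kernel edges. As $z$ is a known internal vertex, its third edge is safe.

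If $a_1\ne a_2$, then $[a_1,a_2]$ uses this safe edge, which is impossible. So $a_1=a_2=v$. In $T'$ the vertex $v$ then has a second kernel edge $e'$, which is available because $e$ is free. The path in $T$ from $v$ to another witness of $e'$ uses no safe edge, so its first edge $t$ lies on $[a_3,a_4]$. Thus $\chi_t$ has nonconstant readings at both $e$ and $e'$. Their spans lie in different kernel trees, so $(e,e',t)$ is a test, again a contradiction.

The two paths are therefore disjoint, and $P_e$ is the path connecting them. It lies in $K$ by the first fact. Its endpoint on $[a_1,a_2]$ is the median of $a_1,a_2$ and either of $a_3,a_4$. This median is $\psi(v)$. That is clear if $v$ is known, and otherwise it follows from $a(v,e)\in\{a_3,a_4\}$. The other endpoint is $\psi(v')$ for the same reason.

*Proof of (b) and (c).* If $t\in P_e$, the reading of $\chi_t$ at $e$ has $a_1,a_2$ in one state and $a_3,a_4$ in another. A single nonzero increment in $T'$ can produce this reading only if it is on $e$ itself.

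If $t$ also lay in $P_{e'}$ with $e'\ne e$, two nonzero increments would be required, and $(e,e',t)$ would be a test. This proves (b).

If $p_e<f^b\ell_t$, then by (9) the reading has probability at most $2f^b\ell_t\le f^{b/2}\ell_t$, and $(e,e,t)$ would be a test. This proves (c).

**Step 3: a lower bound on $d$.** The $k-d$ paths $P_e$ are nonempty disjoint subsets of the $k$-element set $K$. So at most $d$ of them have more than one edge.

Call an edge of $T'$ *matched* if it is safe, or if it is free with $|P_e|=1$. At most $2d$ edges are unmatched. By (a)–(c), $\psi$ maps the matched edges injectively to edges of $T$, and they satisfy (1).

On any subtree of matched edges, $\psi$ sends paths to non-backtracking walks in $T$, so it is injective on vertices. Every such subtree with at most two exits is therefore a patch.

Mark the endpoints of the unmatched edges, and also the branch points of the subtree they span. At most $8d$ vertices are marked. Split $T'$ at the marked vertices. Each resulting piece contains at most two marked vertices, and is either a single unmatched edge or a patch.

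By the definition of safety, every kernel edge consequently has an endpoint within distance $24$ of a marked vertex. Hence
$$k\le8d\cdot3\cdot2^{25}\le2^{30}d.$$

Combining this with (8) gives $C(h+\kappa)\ge2^{-31}k$. Since $h<f^{b/2}k$ and $f$ is small, $\kappa\ge ck$. ∎
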